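\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\e}{\epsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fv}{\mathfrak v}
\newcommand{\W}{\mathcal W}
\newcommand{\Ro}{\mathcal R}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}
\title[Blow-up and uniqueness for a nearly critical system]{Blow-up and uniqueness of positive solutions of an elliptic system near the critical hyperbola}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Lane--Emden system, critical exponent, blow-up, Robin function, uniqueness.}

\begin{abstract}
Let $\Omega\subset\R^N$, $N\ge3$, be a smooth bounded domain and let
\[
-\Delta u=v^p,\quad -\Delta v=u^{q_\e},\quad u,v>0\quad\text{in }\Omega,\qquad u=v=0\quad\text{on }\partial\Omega,
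\]
where $\e=\frac N{p+1}+\frac N{q_\e+1}-(N-2)\ge0$. We describe the behaviour of \emph{all} solutions as $\e\to0$, at every point of the critical hyperbola, assuming neither convexity nor a bound on the energy. Blow-up occurs only at finitely many interior points, with one bubble at each, and we characterize the points, the rates and the profile. If $\Omega$ is convex, there is a single bubble, located at the unique critical point of a Robin-type function, and the problem has exactly one solution for every small $\e>0$.
\end{abstract}

\maketitle

\section{Introduction}

We study classical solutions of the Dirichlet problem
\begin{equation}\label{sys}
-\Delta u=v^p,\quad -\Delta v=u^{q_\e},\quad u,v>0\quad\text{in }\Omega,\qquad u=v=0\quad\text{on }\partial\Omega,
\end{equation}
in a bounded domain $\Omega\subset\R^N$, $N\ge3$, with smooth boundary. The exponent $p$ is fixed, and $q_\e$ is determined for small $\e\ge0$ by
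\[
\e=\frac N{p+1}+\frac N{q_\e+1}-(N-2).
\]
The pair $(p,q)$, $q:=q_0$, lies on the critical hyperbola. Up to exchanging $u$ and $v$, the whole hyperbola is covered by
\[
2/(N-2)<p\le p^*:=(N+2)/(N-2),
\]
which we assume throughout. For small $\e>0$, minimization produces a \emph{least energy} solution, see \cite{Gu}. For $\e=0$ there is no solution in a star-shaped domain \cite{M,V}.

For the single equation, the blow-up of least energy solutions was described in \cite{H,R}, and that of general solutions in \cite{BLR,Li}. In a convex domain only one bubble can appear \cite{GT}. For the system, Guerra \cite{Gu} proved that least energy solutions blow up at one interior point, and found its location, the rate and the profile, when $\Omega$ is convex and $p\ge1$. Choi and Kim \cite{CK} removed these two restrictions, still for least energy solutions. Solutions with several bubbles were constructed in \cite{KP}.

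The closest work to ours is that of Kim and Moon \cite{KM}. They describe all families with \emph{bounded energy}, provided that $\Omega$ is \emph{convex}, $N\ge4$ and $p>\max\{1,3/(N-2)\}$. They show that there is only one bubble if moreover $p\ge N/(N-2)$, and they ask whether convexity and the restrictions on $N$ and $p$ can be dropped. The obstacle is that the system is not invariant under the Kelvin transform, so the usual way of excluding boundary blow-up fails. We remove all of these hypotheses, including the energy bound. In convex domains we then exclude multiple bubbles for every $p$, and prove uniqueness.

Let $(U,V)$ be the radial ground state of
\begin{equation}\label{entire}
-\Delta U=V^p,\quad -\Delta V=U^q,\quad U,V>0\quad\text{in }\R^N,
\end{equation}
normalized by $V(0)=1$. Write $\Gamma(x)=\gamma|x|^{2-N}$ for the fundamental solution of $-\Delta$, and $G(x,y)=\Gamma(x-y)-H(x,y)$ for the Green's function of $\Omega$. Set
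\begin{gather*}
\alpha=\frac N{q+1},\qquad \beta=\frac N{p+1},\qquad \kappa=\min\{N-2,\,(N-2)p-2\},\\
A=\int_{\R^N}U^q,\qquad E=\int_{\R^N}U^{q+1}=\int_{\R^N}V^{p+1},
\end{gather*}
and define $B$, $\chi$ and $L(r)$ by
\[
(B,\chi,L(r))=\begin{cases}
\big(\int_{\R^N}V^p,\ 0,\ 1\big)&\text{if }p>\frac N{N-2},\\[2pt]
\big(|\mathbb S^{N-1}|(A\gamma)^p,\ 0,\ \log(2+r)\big)&\text{if }p=\frac N{N-2},\\[2pt]
(0,\ 1,\ 1)&\text{if }p<\frac N{N-2}.
\end{cases}
\]
Given weights $d_i>0$ and distinct points $\xi_i\in\Omega$, $1\le i\le k$, put $a_i=Ad_i^\alpha$ and $b_i=Bd_i^\beta$. Let $(\fu_{d,\xi},\fv_{d,\xi})$ be the solution of
\begin{equation}\label{sing}
-\Delta\fv=\sum_ia_i\delta_{\xi_i},\qquad -\Delta\fu=\chi\fv^p+\sum_ib_i\delta_{\xi_i}
\end{equation}
which vanishes on $\partial\Omega$, extended by zero outside $\Omega$. Finally, let
\[
\W(d,\xi)=\begin{cases}
\displaystyle\sum_ia_ib_iH(\xi_i,\xi_i)-\sum_{i\ne j}a_ib_jG(\xi_i,\xi_j)&\text{if }\chi=0,\\[4pt]
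\displaystyle\frac1{p+1}\int_{\R^N}\Big[\sum_i\big(a_i\Gamma(x-\xi_i)\big)^{p+1}-\fv_{d,\xi}^{p+1}\Big]dx&\text{if }\chi=1.
\end{cases}
\]
For $k=1$ we have $\W(d,\xi)=d^\kappa\Ro(\xi)$, where $\Ro:=\W(1,\cdot)>0$. Up to a constant factor, $\Ro$ is the function called $\phi$ (if $\chi=0$) or $\tilde\phi$ (if $\chi=1$) in \cite{Gu}. We write $\varrho(x)=\dist(x,\partial\Omega)$, and $f\asymp g$ if $f/g$ lies between two positive constants independent of $n$ and of the point.

Our results are the following.

\begin{theorem}\label{t1}
Let $0\le\e_n\to0$, and let $(u_n,v_n)$ be any solution of \eqref{sys} with $\e=\e_n$. Along a subsequence, either $(u_n,v_n)$ converges in $C^2(\bar\Omega)$ to a solution with $\e=0$, or there are an integer $k\ge1$, points $x_{i,n}\to\xi_i$ and numbers $\mu_{i,n}\to0^+$, $1\le i\le k$, with the following properties. We write $\mu_n=\mu_{1,n}$.

a) The points $\xi_i$ are distinct and lie in $\Omega$, and $\mu_{i,n}/\mu_n\to d_i\in(0,\infty)$. The pair $(\mu_{i,n}^\alpha u_n,\mu_{i,n}^\beta v_n)(x_{i,n}+\mu_{i,n}\,\cdot)$ tends to $(U,V)$ in $C^2_\loc(\R^N)$, and in $\Omega$
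\begin{equation}\label{twosided}
u_n\asymp\varrho\sum_i\mu_{i,n}^{-\alpha}U\Big(\frac{x-x_{i,n}}{\mu_{i,n}}\Big),\qquad
v_n\asymp\varrho\sum_i\mu_{i,n}^{-\beta}V\Big(\frac{x-x_{i,n}}{\mu_{i,n}}\Big).
\end{equation}
Both $u_n^{q_{\e_n}+1}$ and $v_n^{p+1}$ tend to $E\sum_i\delta_{\xi_i}$ as measures.

b) In $C^2_\loc(\bar\Omega\setminus\{\xi_1,\dots,\xi_k\})$,
\begin{equation}\label{outer}
\big(\mu_n^{\alpha-\kappa}L(1/\mu_n)^{-1}u_n,\ \mu_n^{-\alpha}v_n\big)\to(\fu_{d,\xi},\fv_{d,\xi}).
\end{equation}

c) The limit $\Lambda=\lim\e_n\mu_n^{-\kappa}/L(1/\mu_n)$ exists in $[0,\infty)$, and $(d,\xi)$ is a critical point of $\W(d,\xi)-\Lambda E\sum_i\log d_i$.
\end{theorem}

In particular, for $0\le\e\le\e_0(\Omega,p)$ all solutions of \eqref{sys} have uniformly bounded energy, and are uniformly bounded in a fixed neighbourhood of $\partial\Omega$.

\begin{theorem}\label{t2}
Let $\Omega$ be convex. Then $\Ro$ has exactly one critical point $\xi_*$, which is a nondegenerate minimum. Every family $(u_\e,v_\e)$ of solutions of \eqref{sys} blows up as $\e\to0^+$ in the way described in Theorem \ref{t1}, with $k=1$ and $\xi_1=\xi_*$. Moreover,
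\[
\lim_{\e\to0^+}\frac{\e\,\|u_\e\|_{L^\infty(\Omega)}^{\kappa/\alpha}}{L\big(\|u_\e\|_{L^\infty(\Omega)}^{1/\alpha}\big)}=\frac{\kappa\,U(0)^{\kappa/\alpha}}E\,\Ro(\xi_*).
\]
\end{theorem}

\begin{theorem}\label{t3}
Let $\Omega$ be convex. There is $\e_0=\e_0(\Omega,p)>0$ such that \eqref{sys} has exactly one solution for each $\e\in(0,\e_0)$.
\end{theorem}

\begin{remark}
We use the classification of all solutions of \eqref{entire} in the recent preprint of Guo, Hu, Peng and Yuan \cite{GHPY}, and apply it only to limits of rescaled solutions. If $\int_\Omega(u_n^{q_{\e_n}+1}+v_n^{p+1})$ is bounded, these limits have finite energy, and the classification in \cite{Ha,HvV} suffices. Thus for families of bounded energy, and in particular for the uniqueness of the least energy solution, our results do not depend on \cite{GHPY}.
\end{remark}

The proof of Theorem \ref{t1} follows Schoen's scheme of isolated and simple blow-up points, see \cite{Li,KM}. Boundary blow-up is excluded by a reflection argument in the \emph{limit} problem, at the bubble closest to the boundary. The Harnack inequality, and with it the range $p<1$, comes from a pointwise comparison between $u$ and $v$.

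Theorem \ref{t2} uses the splitting of \cite{GT} into Robin and interaction terms, together with a convexity property of $\Ro$. For $H(\xi,\xi)$, positivity of the Hessian is due to Li, Liu and Ma, see the account in \cite{LW}. The nondegeneracy of $\xi_*$ for $p=1$ is proved in \cite{LW}. Theorem \ref{t3} is obtained by subtracting the Pohozaev identities of two solutions, an idea used in \cite{DLY}.

\section{Preliminaries}

We quote three facts about \eqref{entire}. They hold for all $N\ge3$ and on the whole hyperbola.

(F1) \cite[Theorem 1.1]{GHPY} Every classical solution of \eqref{entire} has the form $(\lambda^\alpha U,\lambda^\beta V)(\lambda(\cdot-z))$ with $\lambda>0$, $z\in\R^N$. Note that $U',V'<0$ for $r>0$.

(F2) \cite{HvV} The functions $r^{N-2}V(r)$ and $r^\kappa U(r)/L(r)$ have positive finite limits as $r\to\infty$. Since $U=\Gamma*V^p$ and $V=\Gamma*U^q$, it follows that for $x\neq0$
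\begin{equation}\label{tail}
r^{N-2}V(rx)\to A\Gamma(x),\qquad r^\kappa L(r)^{-1}U(rx)\to\Gamma*\big(B\delta_0+\chi(A\Gamma)^p\big)(x).
\end{equation}

(F3) \cite{FKP} Every solution of $-\Delta\Phi=pV^{p-1}\Psi$, $-\Delta\Psi=qU^{q-1}\Phi$ in $\R^N$ which tends to zero at infinity is a linear combination of the pairs $(\partial_jU,\partial_jV)$ and $(\alpha U+y\cdot\nabla U,\beta V+y\cdot\nabla V)$.

We shall often use that $\alpha+\beta=N-2$, $p\beta=\alpha+2$, $q\alpha=\beta+2$ and $\kappa q\ge N+2$. Also, $\kappa-\alpha=\beta$ if $\chi=0$, and $\kappa-\alpha=p\alpha$ if $\chi=1$. When $\chi=1$ we put $\varsigma=N-(N-2)p>0$.

Let $(p_n,q_n)=(p,q_{\e_n})$ if $p<p^*$. If $p=p^*$, the statements are symmetric in $u$ and $v$; we exchange the two and let $(p_n,q_n)=(q_{\e_n},p)$. In both cases $p_n\le q_n$ for large $n$, and
\begin{equation}\label{eqn}
-\Delta u_n=v_n^{p_n},\qquad-\Delta v_n=u_n^{q_n}.
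\end{equation}
These equations are invariant under $(u,v)\mapsto(r^{\alpha_n}u,r^{\beta_n}v)(z+r\,\cdot)$, where
\[
\alpha_n=\frac{2(p_n+1)}{p_nq_n-1}=\alpha+O(\e_n),\qquad\beta_n=\frac{2(q_n+1)}{p_nq_n-1}=\beta+O(\e_n).
\]
We call this \emph{rescaling by $r$ at $z$}, and combine it with rotations when convenient. For $r\le1$ it does not increase the energy, because $\alpha_n(q_n+1)=\beta_n(p_n+1)\ge N$. We pass to subsequences without comment.

The first lemma is the Dirichlet version of an inequality in \cite{So}.

\begin{lemma}
Solutions of \eqref{eqn} in $\Omega$ which are positive and vanish on $\partial\Omega$ satisfy
\begin{equation}\label{pw}
\frac{u_n^{q_n+1}}{q_n+1}\le\frac{v_n^{p_n+1}}{p_n+1},\qquad\text{hence}\qquad0\le-\Delta v_n\le Cv_n^{1+2/\beta_n}.
\end{equation}
\end{lemma}

\begin{proof}
Drop the index $n$. Let $\theta=(p+1)/(q+1)\le1$ and $\ell=\theta^{-1/(q+1)}$. At a positive maximum of $u-\ell v^\theta$ we would have
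\[
\Delta(u-\ell v^\theta)\ge-v^p+\ell\theta v^{\theta-1}u^q>-v^p+\ell^{q+1}\theta v^{\theta(q+1)-1}=0,
\]
which is impossible.
\end{proof}

Inequality \eqref{pw} is preserved by rescaling and by passing to the limit.

\begin{lemma}\label{harnack}
Let $D$ be a domain and $\Sigma$ a smooth, possibly empty, part of $\partial D$. Let $(u_n,v_n)$ be positive solutions of \eqref{eqn}, \eqref{pw} in domains $D_n\to D$, vanishing on parts of $\partial D_n$ which converge smoothly to $\Sigma$. Suppose that $v_n$ is locally uniformly bounded in $D\cup\Sigma$, and fix $z\in D$. Then a subsequence of $(u_n/u_n(z),v_n/v_n(z))$ converges in $C^2_\loc(D\cup\Sigma)$. The limit is positive in $D$ and solves $-\Delta u=c_1v^p$, $-\Delta v=c_2u^q$ with constants $c_1,c_2\ge0$.
\end{lemma}

\begin{proof}
By \eqref{pw}, $v_n$ solves a linear equation with a locally bounded potential. By the Harnack inequality and its boundary version (Carleson's estimate), $v_n/v_n(z)$ is locally bounded in $D\cup\Sigma$, and bounded below near $z$. Comparison in a small ball about $z$ gives $u_n(z)\ge c\,v_n(z)^{p_n}$. Hence $u_n/u_n(z)$ is a positive function with locally bounded Laplacian, equal to $1$ at $z$, and so it is locally bounded as well. Also $u_n(z)^{q_n}\le Cv_n(z)$ by \eqref{pw}. Schauder estimates and the strong maximum principle complete the proof.
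\end{proof}

In $\R^N_+=\{x_N>0\}$ we write $\Sigma_\lambda=\{0<x_N<\lambda\}$, $x^\lambda=(x',2\lambda-x_N)$ and $f^\lambda(x)=f(x^\lambda)$. The next proof adapts an argument of Dancer \cite{D}. It does not need the nonlinearities to be Lipschitz.

\begin{lemma}\label{half}
Let $(u,v)$ be a positive solution of the equations in \eqref{entire} in $\R^N_+$, vanishing on the boundary and satisfying \eqref{pw} with the exponents $p,q$. If $v$ is bounded on each $\Sigma_\lambda$, then $\partial_Nv>0$. Moreover, $v$ cannot be bounded in $\R^N_+$.
\end{lemma}

\begin{proof}
Let $\lambda\ge0$ be the supremum of those $s$ such that $u\le u^t$ and $v\le v^t$ in $\Sigma_t$ for all $t\in(0,s]$. Suppose that $\lambda<\infty$. Then one of the inequalities, say the first, fails for some $t_j\downarrow\lambda$ at points $x_j\in\Sigma_{t_j}$. Translate horizontally so that $x_j'=0$, and apply Lemma \ref{harnack} to the translates. We obtain a positive limit $(\hat u,\hat v)$, and $x_j\to\bar x$. Either $\bar x_N<\lambda$ and $\hat u(\bar x)\ge\hat u^\lambda(\bar x)$, or $\bar x_N=\lambda$ and $\partial_N\hat u(\bar x)\le0$.

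If $\lambda=0$, this contradicts Hopf's lemma. If $\lambda>0$, then $\hat u^\lambda-\hat u$ is nonnegative and superharmonic in $\Sigma_\lambda$, because $\hat v^\lambda\ge\hat v$, and it is positive on $\{x_N=0\}$. The strong maximum principle and Hopf's lemma exclude both alternatives.

Thus $\lambda=\infty$, and Hopf's lemma applied to $v^t-v$ gives $\partial_Nv>0$. If $v$ were bounded, the limit of $(u,v)(\cdot+te_N)$ as $t\to\infty$ would be a solution of \eqref{entire} independent of $x_N$, contrary to (F1).
\end{proof}

Assume now that $\max v_n\to\infty$, and put $\mu_n(x)=v_n(x)^{-1/\beta_n}$. Call $x\in\Omega$ a \emph{peak} if $\mu_n(x)\le1$ and $v_n\le v_n(x)$ in $\Omega\cap\bar B_{\mu_n(x)}(x)$. Let $S_n$ be a maximal set of peaks which contains a maximum point of $v_n$ and satisfies
\begin{equation}\label{sep}
|x-y|>\max\{\mu_n(x),\mu_n(y)\}\qquad\text{for distinct }x,y\in S_n.
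\end{equation}
It is a finite set.

\begin{lemma}\label{peaks}
We have $\mu_n(x)\le C\varrho(x)$ for $x\in S_n$, and $v_n\le C\dist(\cdot,S_n)^{-\beta_n}$ in $\Omega$.
\end{lemma}

\begin{proof}
The first bound follows from \eqref{pw} and the boundary gradient estimate, after rescaling by $\mu_n(x)$ at $x$.

Suppose that the maximum of $\dist(\cdot,S_n)/\mu_n(\cdot)$, attained at $y_n$, tends to infinity. Then $\mu_n(y_n)\to0$, and $v_n\le2^{\beta_n}v_n(y_n)$ within distance $\frac12\dist(y_n,S_n)$ of $y_n$. Rescaling by $\mu_n(y_n)$ at $y_n$ gives in the limit a bounded positive solution in a half-space or in $\R^N$. By Lemma \ref{half} and (F1), it is a translate and dilate of $(U,V)$. Therefore there is a peak $z_n$ with $|z_n-y_n|+\mu_n(z_n)\le C\mu_n(y_n)$.

By maximality, some $x\in S_n$ satisfies $|x-z_n|\le\max\{\mu_n(x),\mu_n(z_n)\}$. Since both points are peaks, this forces $\mu_n(x)=\mu_n(z_n)$. So $\dist(y_n,S_n)\le C\mu_n(y_n)$, a contradiction.
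\end{proof}

We next recall the Pohozaev identities \cite{M,V}. For a solution of $-\Delta u=c_1v^{p_n}$, $-\Delta v=c_2u^{q_n}$, let
\begin{gather*}
F=\frac{c_1v^{p_n+1}}{p_n+1}+\frac{c_2u^{q_n+1}}{q_n+1},\\
T(e)=(e\cdot\nabla u)\nabla v+(e\cdot\nabla v)\nabla u+(F-\nabla u\cdot\nabla v)\,e.
\end{gather*}
For constant vectors $e,\xi$ and $\beta'=N/(p_n+1)$, differentiation gives
\begin{equation}\label{poh}
\begin{gathered}
\operatorname{div}T(e)=0,\\
\operatorname{div}\big[T(x-\xi)+(N-2-\beta')u\nabla v+\beta'v\nabla u\big]=\e_nc_2u^{q_n+1}.
\end{gathered}
\end{equation}
We denote by $Q\cdot e$ and $P$ the outward fluxes of these two fields through $\partial B_t(\xi)$.

By a \emph{singular solution} in a domain $D$ we mean a positive distributional solution of \eqref{sing} in $D$, with a locally finite set of poles $\xi_i$ and with weights $d_i>0$. For such a solution we define $P$ and $Q$ at each pole, using $c_1=\chi$, $c_2=0$ and the exponents $p,q$. By \eqref{poh} they do not depend on the small radius $t$. At a pole $\xi$ with coefficients $a,b$ we set
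\[
\fu_*=\Gamma*\big(b\delta_0+\chi(a\Gamma)^p\big),\qquad h=\fv-a\Gamma(\cdot-\xi),\qquad w=\fu-\fu_*(\cdot-\xi).
\]
The function $\fu_*$ is a multiple of $|x|^{-\kappa}$, and $h$ is harmonic near $\xi$.

\begin{lemma}\label{flux}
Near $\xi$ we have $w=w_0+w_1$, where $w_0$ is continuous and radial about $\xi$, and $w_1$ is $C^1$. Moreover,
\begin{equation}\label{PQ}
P=-\alpha a\,w(\xi)-\beta b\,h(\xi),\qquad Q=-a\nabla w_1(\xi)-b\nabla h(\xi).
\end{equation}
\end{lemma}

\begin{proof}
Let $\xi=0$, $r=|x|$ and $\fv_0=a\Gamma+h(0)$. If $\chi=0$, take $w_0=0$. If $\chi=1$, let $w_0$ be a continuous radial solution of $-\Delta w_0=\fv_0^p-(a\Gamma)^p=O(r^{\varsigma-2})$, so that $w_0'=O(r^{\varsigma-1})$. Then $-\Delta w_1=\fv^p-\fv_0^p=O(r^{\varsigma-1})$ belongs to $L^s$ for some $s>N$, and $w_1\in C^1$.

The flux $P$ of the pair $(\fu_*,a\Gamma)$ is independent of $t$ and homogeneous of degree $-\kappa$ in $t$, so it is zero. Now expand $P$ for $(\fu_*+w,a\Gamma+h)$ and let $t\to0$. We have $r|\nabla w|\to0$, and the change in $F$ contributes $O(t^\varsigma)$ when $\chi=1$. Only the integrals of $\alpha w\,\partial_r(a\Gamma)$ and $\beta h\,\partial_r\fu_*$ survive, which gives the first formula.

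The radial pair $(\fu_*+w_0,\fv_0)$ has $Q=0$ by symmetry. Hence
\[
Q=\int_{\partial B_t}\big[\fv_0'\,\nabla w_1+(\fu_*+w_0)'\,\nabla h\big]+o(1),
\]
and the second formula follows.
\end{proof}

\begin{lemma}\label{obstr}
i) If a singular solution in $\R^N$ has $P\ge0$ at some pole, then $h\equiv w\equiv0$. In particular, there is no other pole.

ii) Suppose that a singular solution in $\R^N_+$ vanishes continuously on the boundary, and that $\xi$ is a pole of least height. Then $Q\cdot e_N<0$ at $\xi$.
\end{lemma}

\begin{proof}
i) The function $h$ is superharmonic in $\R^N$ and $\liminf_{|x|\to\infty}h\ge0$, so $h\ge0$. Then $w$ is superharmonic, and $w\ge0$ for the same reason. By \eqref{PQ}, $w(\xi)=bh(\xi)=0$, and therefore $w\equiv0$. If $\chi=1$, the equation for $w$ gives $h\equiv0$. If $\chi=0$, then $b>0$, so $h(\xi)=0$ and again $h\equiv0$.

ii) Let $\lambda=\xi_N$, let $\varphi$ be $\fu$ or $\fv$, and let $m=-\Delta\varphi$. By the Riesz decomposition,
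\[
\varphi(x)=cx_N+\int\big[\Gamma(x-y)-\Gamma(x-y^0)\big]\,dm(y),\qquad c\ge0,
\]
where $y^0$ is the reflection of $y$ in $\partial\R^N_+$. For $x\in\Sigma_\lambda$ this gives $\varphi^\lambda(x)-\varphi(x)\ge\int K(x,y)\,dm(y)$, with
\[
K(x,y)=\big[\Gamma(x^\lambda-y)-\Gamma(x-y)\big]+\big[\Gamma(x-y^0)-\Gamma(x^\lambda-y^0)\big].
\]
The second bracket is positive. The first is odd under $y\mapsto y^\lambda$, and nonnegative for $y_N\ge\lambda$. Consequently $\varphi^\lambda\ge\varphi$ in $\Sigma_\lambda$ whenever $m$ dominates the reflection of $m|_{\Sigma_\lambda}$.

This condition holds for $\fv$, since $\Sigma_\lambda$ contains no pole. So $\fv^\lambda\ge\fv$ in $\Sigma_\lambda$, and then the condition holds for $\fu$ too. In both cases $\varphi^\lambda-\varphi$ is nonnegative and superharmonic in $\Sigma_\lambda$, and positive near $\{x_N=0\}$. Hopf's lemma yields
\[
\liminf_{t\downarrow0}\,t^{-1}\big[\varphi(\xi+te_N)-\varphi(\xi-te_N)\big]>0.
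\]
Radial terms cancel in this difference. Thus $\partial_Nh(\xi)>0$ and $\partial_Nw_1(\xi)>0$, and \eqref{PQ} gives the claim.
\end{proof}

The next lemma is the main local estimate. It is proved in Section \ref{smain}.

\begin{lemma}\label{main}
Let $(u_n,v_n)$ be positive solutions of \eqref{eqn}, \eqref{pw} in $B_{R_n}$, where $R_n\to\infty$. Suppose that $v_n(0)=1=\max_{\bar B_1}v_n$ and $v_n(y)\le C|y|^{-\beta_n}$.

i) We have $(u_n,v_n)\to(U,V)$ in $C^2_\loc(\R^N)$, and $u_n\asymp U$, $v_n\asymp V$ in $B_{R_n/2}$.

ii) Let $c>0$ and $r_n=R_n/c$. Along a subsequence,
\begin{equation}\label{blowdown}
(\fu_n,\fv_n):=\big(r_n^\kappa L(r_n)^{-1}u_n(r_n\cdot),\ r_n^{N-2}v_n(r_n\cdot)\big)
\end{equation}
converges in $C^2_\loc(B_c\setminus\{0\})$ to a singular solution in $B_c$ with one pole, at $0$, of weight $1$. At this pole
\begin{equation}\label{balance}
Q=0,\qquad P=E\lim\e_nr_n^\kappa/L(r_n)\in[0,\infty).
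\end{equation}
\end{lemma}

The following identities are verified in the Appendix.

\begin{lemma}\label{grad}
The function $\W$ is $C^1$. If $P_i,Q_i$ are the fluxes of $(\fu_{d,\xi},\fv_{d,\xi})$ at $\xi_i$, then $d_i\partial_{d_i}\W=P_i$ and $\nabla_{\xi_i}\W=Q_i$.
\end{lemma}

\section{Proof of Theorem \ref{t1}}

We begin with the case of separated peaks. Consider either the original solutions, with $D=\Omega$, or rescalings by factors tending to zero, whose domains converge to $D=\R^N$ or $D=\R^N_+$. We keep the notation $u_n,v_n,S_n,\mu_n(\cdot)$ after rescaling. Assume that the points of $S_n$ are at distance at least $2c>0$ from each other and from the boundary. Then $S_n$ converges locally to a locally finite set $Z=\{\xi_j\}\subset D$, say $x_{j,n}\to\xi_j$. Put $\mu_{j,n}=\mu_n(x_{j,n})$.

\begin{lemma}\label{multi}
In this situation, suppose that $\mu_n:=\mu_{1,n}\to0$. Then $\mu_{j,n}/\mu_n\to d_j\in(0,\infty)$ for all $j$. The left side of \eqref{outer} converges in $C^2_\loc(\bar D\setminus Z)$ to a singular solution with poles $\xi_j$ and weights $d_j$, which vanishes on $\partial D$. At every pole, $Q=0$ and $P=\Lambda E$, where $\Lambda=\lim\e_n\mu_n^{-\kappa}/L(1/\mu_n)\in[0,\infty)$.
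\end{lemma}

\begin{proof}
Suppose that $\mu_{j,n}\to0$ for some $j$. By Lemma \ref{peaks}, Lemma \ref{main} applies to the rescaling by $\mu_{j,n}$ at $x_{j,n}$, with $r_n=1/\mu_{j,n}$ and $R_n=cr_n$. By \eqref{balance} we have $\e_n\log\mu_{j,n}\to0$, so
\begin{equation}\label{expo}
\mu_{j,n}^{\alpha_n-\alpha}\to1,\qquad\mu_{j,n}^{\beta_n-\beta}\to1.
\end{equation}
Hence, in $B_c(\xi_j)\setminus\{\xi_j\}$, the pair $(\mu_{j,n}^{\alpha-\kappa}L(1/\mu_{j,n})^{-1}u_n,\ \mu_{j,n}^{-\alpha}v_n)$ converges to a singular solution $(\fu^j,\fv^j)$ of weight $1$ satisfying \eqref{balance}.

Apply this with $j=1$. By Lemma \ref{peaks}, $v_n$ is locally bounded in $\bar D\setminus Z$. So Lemma \ref{harnack} extends the convergence to $\bar D\setminus Z$, with a positive limit $(\fu,\fv)$. In particular $v_n\to0$ there.

Let $j\ne1$, and suppose that $\mu_{j,n}$ stays away from zero. Since $x_{j,n}$ is a peak, Lemma \ref{peaks} shows that $v_n$ is bounded near $\xi_j$. Lemma \ref{harnack} then gives $v_n(x_{j,n})\to0$. This is impossible, because $\mu_{j,n}\le|x_{j,n}-x_{1,n}|\le C$ by \eqref{sep}. Thus $\mu_{j,n}\to0$.

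Comparing the two limits of $v_n$ near $\xi_j$, we find $\mu_{j,n}/\mu_n\to d_j\in(0,\infty)$, and $(\fu,\fv)=(d_j^{\kappa-\alpha}\fu^j,d_j^\alpha\fv^j)$ near $\xi_j$. This is a singular solution of weight $d_j$. Its fluxes are $d_j^\kappa$ times those of $(\fu^j,\fv^j)$, so $Q=0$ and $P=\Lambda E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
If $v_n$ is bounded, then so is $u_n$, and we have convergence in $C^2(\bar\Omega)$. The limit is positive, because $\|u_n\|_\infty\le C\|u_n\|_\infty^{p_nq_n}$ and $pq>1$.

Assume then that $\max v_n\to\infty$. Let $\rho_n$ be the smallest of the distances between two points of $S_n$, or between a point of $S_n$ and $\partial\Omega$. We claim that $\rho_n$ is bounded away from zero. Suppose that $\rho_n\to0$, and rescale by $\rho_n$. All those distances are now at least $1$. In Steps 1--3 every quantity refers to the rescaled solutions.

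\emph{Step 1. No sequence $x_n\in S_n$ with $\mu_n(x_n)\to0$ stays at bounded distance from the boundary.} Otherwise, let $\lambda\ge1$ be the infimum of the limiting distances over all such sequences and all subsequences. It is attained, by a diagonal argument. Centre the rescaling at the boundary point nearest to a minimizing sequence. Lemma \ref{multi} gives a singular solution in $\R^N_+$ with a pole at height $\lambda$, where $Q=0$. By the same lemma, every pole is a limit of peaks with $\mu_{j,n}\to0$, so it has height at least $\lambda$. This contradicts Lemma \ref{obstr} ii).

\emph{Step 2. The distance from $S_n$ to the boundary tends to infinity.} By Step 1, the definition of a peak and Lemma \ref{peaks}, $v_n$ is uniformly bounded within any fixed distance of the boundary. Suppose that $x_n\in S_n$ stays at bounded distance from the boundary. Then $v_n(x_n)\ge c>0$ by Lemma \ref{peaks}. In the limit we obtain a positive solution in $\R^N_+$, bounded on strips, for which $v$ has an interior critical point. This contradicts Lemma \ref{half}.

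\emph{Step 3.} By Step 2, there are $x_{1,n},x_{2,n}\in S_n$ with $|x_{1,n}-x_{2,n}|=1$. We centre at $x_{1,n}$. Then $D=\R^N$, and $Z$ has at least two points. If $\mu_{j,n}\to0$ for some $j$, Lemma \ref{multi} contradicts Lemma \ref{obstr} i). Otherwise $v_n$ is locally bounded, and $v_n(x_{1,n})\ge1$ by \eqref{sep}. The limit is then a solution of \eqref{entire} whose second component has two critical points, contrary to (F1). The claim is proved.

We return to the original solutions. The set $S_n$ has a bounded number of points, which we may take to be a constant $k$. Lemma \ref{multi} applies with $D=\Omega$, with $x_{1,n}$ a maximum point of $v_n$. It gives b) and, together with Lemma \ref{grad}, it gives c).

The convergence to $(U,V)$, and \eqref{twosided} near the poles, follow from Lemma \ref{main} i) and \eqref{expo}. Away from the poles, \eqref{twosided} follows from b), (F2) and Hopf's lemma. The convergence of the energy densities follows from \eqref{twosided} by dominated convergence.
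\end{proof}

\section{Proof of Theorems \ref{t2} and \ref{t3}}

In this section $\Omega$ is convex. We need the following property of $\Ro$, whose proof is in the Appendix.

\begin{lemma}\label{robin}
The function $\Ro$ is smooth and tends to $+\infty$ at $\partial\Omega$. If $e\ne0$ and $\partial_e\Ro(\xi)=0$, then $\partial_e^2\Ro(\xi)>0$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{t2}]
By Lemma \ref{robin}, every critical point of the restriction of $\Ro$ to a chord of $\Omega$ is a strict local minimum, so each chord carries only one. Hence the minimum point $\xi_*$ is the only critical point of $\Ro$. It is nondegenerate, and $\Ro$ increases along the rays issuing from it.

There is no solution for $\e=0$, so any sequence of solutions with $\e_n\to0$ falls under the second alternative of Theorem \ref{t1}. Suppose that $k\ge2$. Write $\W=\sum_id_i^\kappa\Ro(\xi_i)-I_\Omega(\xi)$, where, with $G_i=G(\cdot,\xi_i)$,
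\[
I_\Omega(\xi)=\begin{cases}\sum_{i\ne j}a_ib_jG(\xi_i,\xi_j)&\text{if }\chi=0,\\[3pt]
\frac1{p+1}\int_\Omega\big[(\sum_ia_iG_i)^{p+1}-\sum_i(a_iG_i)^{p+1}\big]&\text{if }\chi=1.\end{cases}
\]
The last integrand is positive and increasing in each $G_i$. So in both cases $I_\Omega>0$, and $I_\Omega$ increases with $\Omega$. It is also homogeneous of degree $-\kappa$ under simultaneous dilation of the domain and the poles.

For $0<t<1$, let $\xi_i^t=\xi_*+t(\xi_i-\xi_*)$ and $\Omega^t=\xi_*+t(\Omega-\xi_*)\subset\Omega$. Then
\[
I_\Omega(\xi^t)\ge I_{\Omega^t}(\xi^t)=t^{-\kappa}I_\Omega(\xi),\qquad\Ro(\xi_i^t)\le\Ro(\xi_i).
\]
It follows that $\frac d{dt}\W(d,\xi^t)\ge\kappa I_\Omega(\xi)>0$ at $t=1$. This contradicts Theorem \ref{t1} c).

Thus $k=1$, and c) becomes $\nabla\Ro(\xi_1)=0$ and $\Lambda E=\kappa\Ro(\xi_1)$. By a), $\mu_n^\alpha\|u_n\|_\infty\to U(0)$. The limits do not depend on the subsequence, and the theorem follows.
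\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Only uniqueness has to be shown. Suppose that $(u_n,v_n)\ne(u_n',v_n')$ are solutions for the same $\e_n\to0^+$. Let $x_n,x_n'$ be their peaks and $\mu_n,\mu_n'$ the corresponding scales. By Theorem \ref{t2}, both peaks tend to $\xi_*$, and $\lambda_n:=\mu_n'/\mu_n\to1$. Put
\[
\delta_n=|x_n'-x_n|+|\lambda_n-1|.
\]
Normalize both solutions as in \eqref{outer}, using $\mu_n$ for both, and call the results $(\fu_n,\fv_n)$ and $(\fu_n',\fv_n')$. Both tend to $(\fu,\fv):=(\fu_{1,\xi_*},\fv_{1,\xi_*})$. We have $-\Delta\fu_n=\chi_n\fv_n^{p_n}$ with constants $\chi_n\to\chi$, and by \eqref{twosided}
\begin{equation}\label{size}
\fv_n\asymp\varrho\,(\mu_n+|x-x_n|)^{2-N},\qquad\fu_n\ge c\varrho.
\end{equation}
We write $G[f]$ for the Green potential of $f$.

\emph{Step 1. Matching the two bubbles.} Fix $\zeta\in C_c^\infty(\Omega)$ equal to $1$ near $\xi_*$, and let
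\[
\Theta_n(x)=x+\zeta(x)\big[x_n'+\lambda_n(x-x_n)-x\big],\qquad l_n=1+(\lambda_n-1)\zeta.
\]
For large $n$, $\Theta_n$ is a diffeomorphism of $\bar\Omega$. Define
\[
\hat u_n=l_n^{\alpha_n}\,u_n'\circ\Theta_n,\qquad\hat v_n=l_n^{\beta_n}\,v_n'\circ\Theta_n,
\]
and normalize these to $(\hat\fu_n,\hat\fv_n)$. Near $\partial\Omega$ the pair $(\hat u_n,\hat v_n)$ equals $(u_n',v_n')$. Near $\xi_*$ it solves \eqref{eqn}, and
\begin{equation}\label{match}
\hat v_n(x_n)=v_n(x_n),\qquad\nabla\hat v_n(x_n)=\nabla v_n(x_n)=0.
\end{equation}
By \eqref{twosided}, $\hat u_n\asymp u_n$ and $\hat v_n\asymp v_n$.

Set $\mathcal L_n^s\varphi=-\Delta(l_n^s\,\varphi\circ\Theta_n)+l_n^{s+2}(\Delta\varphi)\circ\Theta_n$. The differences $\phi_n=\hat\fu_n-\fu_n$ and $\psi_n=\hat\fv_n-\fv_n$ vanish on $\partial\Omega$ and satisfy
\begin{equation}\label{diff}
-\Delta\phi_n=\chi_n(\hat\fv_n^{p_n}-\fv_n^{p_n})+f_n,\qquad
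-\Delta\psi_n=\mu_n^{-\alpha}(\hat u_n^{q_n}-u_n^{q_n})+g_n,
\end{equation}
where $f_n=\mathcal L_n^{\alpha_n}\fu_n'$ and $g_n=\mathcal L_n^{\beta_n}\fv_n'$. The coefficients of $\mathcal L_n^s$ are supported in a fixed compact subset of $\Omega\setminus\{\xi_*\}$. They depend smoothly on $(s,x_n,x_n',\lambda_n)$, and vanish when $\delta_n=0$. In particular $|f_n|+|g_n|\le C\delta_n$.

\emph{Step 2. The difference is $O(\delta_n)$.} Let
\[
M_n=\delta_n+\|\phi_n/\fu_n\|_\infty+\|\psi_n/\fv_n\|_\infty.
\]
It is positive, since the two solutions are distinct. Rescale $(\hat u_n-u_n,\hat v_n-v_n)/M_n$ by $\mu_n$ at $x_n$, and call the new variable $y$. The result is bounded by $C(U,V)$. It converges in $C^1_\loc$ to a solution $(\Phi,\Psi)$ of the system in (F3), with $\Psi(0)=0$ and $\nabla\Psi(0)=0$ by \eqref{match}. Since $V(0)\neq0$ and $V''(0)\ne0$, (F3) gives $\Phi=\Psi=0$.

Now $U^{q_n}\le C(1+|y|)^{-N-3/2}$, because $\kappa q\ge N+2$. Therefore
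\begin{equation}\label{small}
\mu_n^{-\alpha}|\hat u_n^{q_n}-u_n^{q_n}|\le o(M_n)\,\mu_n^{-N}(1+|y|)^{-N-1},\qquad
\int_\Omega|\hat u_n^{q_n+1}-u_n^{q_n+1}|=o(M_n).
\end{equation}
The Green potential of $\mu_n^{-N}(1+|y|)^{-N-1}$ is at most $C\varrho\,(\mu_n+|x-x_n|)^{2-N}$. By \eqref{size} and \eqref{diff}, we obtain, uniformly in $\Omega$,
\begin{equation}\label{psi}
\psi_n=G[g_n]+o(M_n)\fv_n,\qquad|G[f_n]|+|G[g_n]|\le C\delta_n\varrho.
\end{equation}
Hence $\|\psi_n/\fv_n\|_\infty\le C\delta_n+o(M_n)$. Since $G[\chi_n\fv_n^{p_n}]=\fu_n$, the first equation in \eqref{diff} gives $\|\phi_n/\fu_n\|_\infty\le C\delta_n+C\|\psi_n/\fv_n\|_\infty$. We conclude that $0<M_n\le C\delta_n$.

\emph{Step 3. The limit of the difference.} We may assume that
\[
(\lambda_n-1,\ x_n'-x_n)/\delta_n\to(\dot\lambda,\dot x)\ne0.
\]
Then $f_n/\delta_n\to f$ and $g_n/\delta_n\to g$ uniformly, where $f,g$ depend only on $(\dot\lambda,\dot x)$, on $\zeta$ and on $(\fu,\fv)$. By \eqref{diff} and \eqref{psi},
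\[
\phi_n=G[f_n]+G\big[p_n\chi_n\fv_n^{p_n-1}G[g_n]\big]+o(\delta_n)\fu_n.
\]
The function $\chi_n\fv_n^{p_n-1}G[g_n]/\delta_n$ is bounded by $C\chi_n\fv_n^{p_n}(\mu_n+|x-x_n|)^{N-2}$, and $\chi_n\fv_n^{p_n}$ is bounded in $L^1$. So this function has no concentration at $\xi_*$. It converges in $L^1(\Omega)$ to $\chi\fv^{p-1}G[g]$, and it is bounded near $\partial\Omega$. Consequently, uniformly on $\partial\Omega$,
\begin{equation}\label{normal}
\frac{\partial_\nu\psi_n}{\delta_n}\to\partial_\nu G[g],\qquad
\frac{\partial_\nu\phi_n}{\delta_n}\to\partial_\nu G\big[f+p\chi\fv^{p-1}G[g]\big].
\end{equation}

Now repeat the construction of Step 1 for the two singular solutions $(\fu_{1,x_n},\fv_{1,x_n})$ and $(\fu_{\lambda_n,x_n'},\fv_{\lambda_n,x_n'})$, with $\alpha,\beta$ in place of $\alpha_n,\beta_n$. The Dirac masses cancel in the difference, because $\alpha+\beta=N-2$. So \eqref{diff} holds with $\chi,p$ in place of $\chi_n,p_n$, and without the term containing $q_n$. The errors divided by $\delta_n$ have the same limits $f,g$. Hence \eqref{normal} holds for these differences too, with the same right sides.

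\emph{Step 4. Conclusion.} For a pair vanishing on $\partial\Omega$, define
\[
\mathcal F(u,v)=\int_{\partial\Omega}\partial_\nu u\,\partial_\nu v\,\big(\nu,\ (x-\xi_*)\cdot\nu\big)\in\R^{N+1}.
\]
Let $\mathcal F_0(d,\xi)=\mathcal F(\fu_{d,\xi},\fv_{d,\xi})$. By Step 3,
\begin{equation}\label{compare}
\mathcal F(\fu_n',\fv_n')-\mathcal F(\fu_n,\fv_n)=\mathcal F_0(\lambda_n,x_n')-\mathcal F_0(1,x_n)+o(\delta_n).
\end{equation}
By \eqref{poh}, the left side equals
\[
\Big(0,\ \frac{\e_n\mu_n^{-\kappa}}{L(1/\mu_n)}\int_\Omega\big((u_n')^{q_n+1}-u_n^{q_n+1}\big)\Big).
\]
Changing variables,
\[
\int_\Omega(u_n')^{q_n+1}=\int_\Omega\hat u_n^{q_n+1}\,l_n^{-\alpha_n(q_n+1)}\det D\Theta_n.
\]
Near $\xi_*$ the weight is $\lambda_n^{N-\alpha_n(q_n+1)}=1+o(\delta_n)$. Elsewhere it is $1+O(\delta_n)$, and there $\hat u_n\to0$. In view of \eqref{small}, the left side of \eqref{compare} is $o(\delta_n)$.

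On the other hand, \eqref{poh} and Lemma \ref{grad} give
\[
\mathcal F_0(d,\xi)=d^\kappa\big(\nabla\Ro(\xi),\ \kappa\Ro(\xi)+(\xi-\xi_*)\cdot\nabla\Ro(\xi)\big).
\]
Dividing \eqref{compare} by $\delta_n$ and passing to the limit, we find
\[
D^2\Ro(\xi_*)\dot x=0,\qquad\kappa^2\Ro(\xi_*)\dot\lambda=0.
\]
By Theorem \ref{t2}, $(\dot\lambda,\dot x)=0$. This is a contradiction.
\end{proof}

\section{Proof of Lemma \ref{main}}\label{smain}

The hypotheses and \eqref{pw} imply that $u_n$ and $v_n$ are uniformly bounded. By (F1), $(u_n,v_n)\to(U,V)$ in $C^2_\loc(\R^N)$. Rescaling by $r$ and applying Lemma \ref{harnack} in an annulus, we see that $u_n$ and $v_n$ are comparable with their spherical means $\bar u_n(r)$ and $\bar v_n(r)$ on $\partial B_r$, uniformly for $r\le R_n/2$.

\emph{Step 1.} Let $r_n\to\infty$ and $R_n/r_n\to c\in(0,\infty]$. Suppose that, for some $c'\in(0,c)$,
\begin{equation}\label{apriori}
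u_n\asymp U,\qquad v_n\asymp V\qquad\text{in }B_{c'r_n}.
\end{equation}
We show that the conclusion of ii) holds in $B_c$, where $B_\infty=\R^N$.

By Lemma \ref{harnack} and (F2), the pair \eqref{blowdown} converges in $C^2_\loc(B_c\setminus\{0\})$ to a positive pair $(\fu,\fv)$. It solves $-\Delta\fu_n=c_{1,n}\fv_n^{p_n}$, $-\Delta\fv_n=c_{2,n}\fu_n^{q_n}$, with
\[
c_{1,n}=r_n^{\kappa+2-(N-2)p_n}/L(r_n)\to\chi,\qquad c_{2,n}=r_n^{N-\kappa q_n}L(r_n)^{q_n}\to0.
\]
In $B_{c'}$ we have $\fu_n\le C|x|^{-\kappa}$ and $\fv_n\le C|x|^{2-N}$, so the convergence also holds in $L^1_\loc(B_c)$. Since $U^{q_n}\le C(1+|y|)^{-N-3/2}$,
\begin{equation}\label{source}
|u_n^{q_n}1_{B_{c'r_n}}-U^q|\le o(1)(1+|y|)^{-N-1}\qquad\text{in }\R^N.
\end{equation}
Thus $-\Delta\fv_n=r_n^Nu_n^{q_n}(r_n\cdot)\to A\delta_0$.

For $\fu_n$ there are three cases. If $p>N/(N-2)$, dominated convergence gives $-\Delta\fu_n\to B\delta_0$ in the same way. If $p<N/(N-2)$, then $|x|^{(2-N)p}$ is locally integrable, and $-\Delta\fu_n=\fv_n^p\to\fv^p$ in $L^1_\loc$. Let $p=N/(N-2)$. The function $v_n-\Gamma*(u_n^{q_n}1_{B_{c'r_n}})$ is harmonic in $B_{c'r_n}$, with boundary values $O(r_n^{2-N})$. By \eqref{source}, it follows that
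\[
v_n=(1+o(1))V+O(r_n^{2-N})\qquad\text{uniformly in }B_{c'r_n}.
\]
Therefore $\int_{B_{tr_n}}v_n^p=(B+o(1))\log r_n$ for each $t\in(0,c')$, and again $-\Delta\fu_n\to B\delta_0$.

So $(\fu,\fv)$ is a singular solution of weight $1$. By \eqref{poh}, the fluxes of $(\fu_n,\fv_n)$ through $\partial B_t$, $t<c'$, are $Q=0$ and
\[
P=\frac{\e_nr_n^\kappa}{L(r_n)}\int_{B_{tr_n}}u_n^{q_n+1}=\frac{\e_nr_n^\kappa}{L(r_n)}\,(E+o(1)).
\]
They converge to the fluxes of $(\fu,\fv)$, and this proves \eqref{balance}.

\emph{Step 2.} Let $r_n$ now be the largest $r\le R_n/2$ such that $\bar u_n/U$ and $\bar v_n/V$ take their values in $[\frac12,2]$ on $[0,r]$. Then $r_n\to\infty$, and \eqref{apriori} holds with $c'=1$.

Suppose that $r_n/R_n\to0$ along a subsequence. Step 1 gives a singular solution in $\R^N$ with $P\ge0$. By Lemma \ref{obstr} i), it equals $(\fu_*,A\Gamma)$. Comparing with \eqref{tail}, we obtain
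\[
\bar u_n(r_n)/U(r_n)\to1,\qquad\bar v_n(r_n)/V(r_n)\to1.
\]
This contradicts the maximality of $r_n$.

Hence $r_n\ge c_0R_n$ for some $c_0>0$. Lemma \ref{harnack}, after rescaling by $R_n$, extends \eqref{apriori} to $B_{R_n/2}$. This proves i), and ii) follows from Step 1. \qed

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{grad}]
If $\chi=0$, both identities follow at once from \eqref{PQ}. Let $\chi=1$. Write $\Gamma_j=\Gamma(\cdot-\xi_j)$ and $B^j=B_t(\xi_j)$, with $t$ small. Then
\[
(p+1)\W=\sum_j\int_{\R^N\setminus B^j}(a_j\Gamma_j)^{p+1}+\sum_j\int_{B^j}\big[(a_j\Gamma_j)^{p+1}-\fv^{p+1}\big]-\int_{\Omega\setminus\bigcup B^j}\fv^{p+1}.
\]
The first sum does not depend on $\xi$. In the second, use $x-\xi_j$ as the variable. The derivatives of the integrand with respect to $d$ and $\xi$ are then $O(\Gamma_j^p)$. Thus $\W$ is $C^1$, and the second sum has derivatives $O(t^\varsigma)$.

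Let $w,w_1$ be the functions of Lemma \ref{flux} at the pole $\xi_i$. Since $\fu=G[\fv^p]$,
\[
\partial_{a_i}\W=\int_{\R^N}\big[\Gamma_i(a_i\Gamma_i)^p-G(\cdot,\xi_i)\fv^p\big]=-w(\xi_i).
\]
This gives $d_i\partial_{d_i}\W=P_i$.

Differentiating the last integral in the decomposition with respect to $\xi_i$ produces the surface term $\int_{\partial B^i}\fv^{p+1}\nu$. It is $O(t^\varsigma)$, because $\fv$ has oscillation $O(t)$ on $\partial B^i$. Therefore
\[
\nabla_{\xi_i}\W=-a_i\lim_{t\to0}\int_{\Omega\setminus B^i}\fv^p(x)\,\nabla_\xi G(x,\xi_i)\,dx.
\]
Near $\xi_i$, the function $\fv^p$ is the sum of a radial function and a term $O(|x-\xi_i|^{\varsigma-1})$. The Newtonian potential of the radial part is radial, and this part integrates to zero against $\nabla\Gamma_i$ over annuli. All the remaining potentials may be differentiated under the integral sign. So the limit is $\nabla w_1(\xi_i)$, and $\nabla_{\xi_i}\W=Q_i$.
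\end{proof}

\begin{proof}[Proof of Lemma \ref{robin}]
We use the theorem of Borell \cite{B1,B2}, see also \cite[Theorem 1.1]{LW}. It states that if $\Omega$ is convex and $\vartheta=1/(N-2)$, then $G^{-\vartheta}$, extended by zero to the diagonal, is convex on $\Omega\times\Omega$. Let $\tau(\xi)=H(\xi,\xi)$. It is classical that $\tau$ is smooth and tends to $+\infty$ at $\partial\Omega$.

\emph{Step 1. We have $\partial_e^2\tau>0$ everywhere.} This settles the case $\chi=0$. As noted in the Introduction, the fact is known; we include a short proof. By Borell's theorem, the quadratic form
\[
\mathcal Q=(1+\vartheta)\,dG\otimes dG-G\,D^2G
\]
on $\R^N\times\R^N$ is nonnegative off the diagonal. Fix $\xi$, let $\mathbf e=(e,e)$, and put
\[
\eta_1(x)=\partial_{\mathbf e}G(x,\xi)=-\partial_{\mathbf e}H(x,\xi),\qquad\eta_2(x)=\partial_{\mathbf e}^2G(x,\xi)=-\partial_{\mathbf e}^2H(x,\xi).
\]
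Both functions are harmonic in $\Omega$, and $\eta_2(\xi)=-\partial_e^2\tau(\xi)$. On $\partial\Omega$ we have $\eta_1=(e\cdot\nu)\partial_\nu G\not\equiv0$. So the Taylor series of $\eta_1$ at $\xi$ has a first nonzero homogeneous term $Y_j$, of degree $j\ge0$.

Suppose that $\eta_2(\xi)\ge0$. Let $r=|x-\xi|$ and $X=((x-\xi)/r,0)$. Averaging
\[
0\le\mathcal Q(\mathbf e,\mathbf e)/G=(1+\vartheta)\eta_1^2/G-\eta_2
\]
over $\partial B_r(\xi)$, we see that the mean of $\mathcal Q(\mathbf e,\mathbf e)$ on this sphere is $O(r^{2j})$. Since $(1+\vartheta)\Gamma'^2=\Gamma\Gamma''$, we have $\mathcal Q(X,X)=O(r^{-N})$. Finally,
\[
\mathcal Q(\mathbf e,X)=(1+\vartheta)\eta_1\partial_rG-G\,\partial_r\eta_1=-(N-1+j)\gamma\,r^{1-N}Y_j+O(r^{j+2-N}).
\]
Averaging $\mathcal Q(\mathbf e,X)^2\le\mathcal Q(\mathbf e,\mathbf e)\mathcal Q(X,X)$ gives $r^{2j+2-2N}\le Cr^{2j-N}$. This is false for small $r$, since $N\ge3$.

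\emph{Step 2. The case $\chi=1$.} We have $\Ro(\xi)\ge c\int_{\R^N\setminus\Omega}\Gamma(x-\xi)^{p+1}dx$, which tends to $+\infty$ at $\partial\Omega$. Let $s=(N-2)(p+1)=N+\kappa<2N-2$, and
\[
m(\xi,r)=\big|\{x\in\Omega:\ G(x,\xi)>\gamma r^{2-N}\}\big|.
\]
By the layer cake formula, for some constant $c>0$,
\begin{equation}\label{layer}
\Ro(\xi)=c\int_0^\infty\big(|B_r|-m(\xi,r)\big)r^{-s-1}dr.
\end{equation}
By Borell's theorem and the Brunn--Minkowski inequality, $z=m^{1/N}$ is concave in $(\xi,r)$.

Borell's theorem and Hopf's lemma also show that $\nabla_xG\ne0$ in $\bar\Omega\setminus\{\xi\}$. Hence $m$ is a smooth function of $(\xi,r^{2-N})$, up to $r^{2-N}=0$. For small $r$ the level set is $\{\xi+ry\omega:|\omega|=1\}$, where $y$ solves $y^{2-N}=1+r^{N-2}H(\xi+ry\omega,\xi)/\gamma$. The implicit function theorem gives
\begin{equation}\label{smallr}
m=|B_r|-c'r^{2N-2}M(\xi,r),\qquad M(\xi,0)=\tau(\xi),
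\end{equation}
with $c'>0$ and $M$ smooth up to $r=0$. So $\Ro$ is smooth, and \eqref{layer} may be differentiated under the integral sign.

We now use an infinitesimal form of the transport proof of the Borell--Brascamp--Lieb inequality \cite{BL}. Let $g=mr^{-s-1}$, and denote derivatives by subscripts. Suppose that $\partial_e\Ro(\xi)=0$, that is, $\int_0^\infty g_e\,dr=0$. Define
\[
Y(r)=-\frac1g\int_0^rg_e=\frac1g\int_r^\infty g_e,\qquad\text{so that}\qquad g_e+Yg_r=-Y'g.
\]
Then $Y=O(r^{N-1})$ as $r\to0$, and $Y=O(r)$ as $r\to\infty$. Let $\mathbf d=(e,Y)$ and $\ell=(z_e+Yz_r)/z$. The last relation gives
\[
g_{ee}+(2Yg_e+Y^2g_r)'=g\big[D^2(\log g)(\mathbf d,\mathbf d)-Y'^2\big].
\]
Since $\log g=N\log z-(s+1)\log r$, we have
\begin{gather*}
D^2(\log g)(\mathbf d,\mathbf d)=\frac Nz\,D^2z(\mathbf d,\mathbf d)-N\ell^2+(s+1)\frac{Y^2}{r^2},\\
(s+1)\frac Yr=N\ell+Y'.
\end{gather*}
By the Cauchy--Schwarz inequality, $(s+1)^2Y^2/r^2\le(N+1)(N\ell^2+Y'^2)$.

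The quantity $2Yg_e+Y^2g_r$ is $O(r^{3N-4-s})$ at $0$ and $O(r^{-s})$ at infinity, so it vanishes at both ends. Integrating, we obtain
\[
\partial_e^2\Ro(\xi)=-c\int_0^\infty g_{ee}\,dr\ge c\int_0^\infty g\Big[-\frac Nz\,D^2z(\mathbf d,\mathbf d)+\frac\kappa{s+1}\big(N\ell^2+Y'^2\big)\Big]dr.
\]
Both terms in the bracket are nonnegative. If $\partial_e^2\Ro(\xi)\le0$, then $Y\equiv0$ and $z_e\equiv z_{ee}\equiv0$. Hence $m_{ee}(\xi,\cdot)\equiv0$, and \eqref{smallr} gives $\partial_e^2\tau(\xi)=0$. This contradicts Step 1.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BLR} A. Bahri, Y.Y. Li, O. Rey, On a variational problem with lack of compactness: the topological effect of the critical points at infinity, Calc. Var. PDE 3 (1995), 67--93.
\bibitem{B1} C. Borell, Hitting probabilities of killed Brownian motion: a study on geometric regularity, Ann. Sci. \'Ecole Norm. Sup. 17 (1984), 451--467.
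\bibitem{B2} C. Borell, Greenian potentials and concavity, Math. Ann. 272 (1985), 155--160.
\bibitem{BL} H.J. Brascamp, E.H. Lieb, On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, J. Funct. Anal. 22 (1976), 366--389.
\bibitem{CK} W. Choi, S. Kim, Asymptotic behavior of least energy solutions to the Lane--Emden system near the critical hyperbola, J. Math. Pures Appl. 132 (2019); arXiv:1807.05596.
\bibitem{D} E.N. Dancer, Some notes on the method of moving planes, Bull. Austral. Math. Soc. 46 (1992), 425--434.
\bibitem{DLY} Y. Deng, C.-S. Lin, S. Yan, On the prescribed scalar curvature problem in $\R^N$, local uniqueness and periodicity, J. Math. Pures Appl. 104 (2015), 1013--1044.
\bibitem{FKP} R.L. Frank, S. Kim, A. Pistoia, Non-degeneracy for the critical Lane--Emden system, Proc. Amer. Math. Soc. 149 (2021); arXiv:1908.11122.
\bibitem{GT} M. Grossi, F. Takahashi, Nonexistence of multi-bubble solutions to some elliptic equations on convex domains, J. Funct. Anal. 259 (2010), 904--917.
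\bibitem{Gu} I.A. Guerra, Solutions of an elliptic system with a nearly critical exponent, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 25 (2008), 181--200.
\bibitem{GHPY} Y. Guo, Y. Hu, S. Peng, T. Yuan, Classification of positive solutions to the critical Lane--Emden system, arXiv:2610.27875.
\bibitem{H} Z.-C. Han, Asymptotic approach to singular solutions for nonlinear elliptic equations involving critical Sobolev exponent, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 8 (1991), 159--174.
\bibitem{Ha} F. Hang, On the integral systems related to Hardy--Littlewood--Sobolev inequality, Math. Res. Lett. 14 (2007), 373--383.
\bibitem{HvV} J. Hulshof, R.C.A.M. van der Vorst, Asymptotic behaviour of ground states, Proc. Amer. Math. Soc. 124 (1996), 2423--2431.
\bibitem{KM} S. Kim, S.-H. Moon, Asymptotic analysis on positive solutions of the Lane--Emden system with nearly critical exponents, Trans. Amer. Math. Soc. 376 (2023); arXiv:2202.13599.
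\bibitem{KP} S. Kim, A. Pistoia, Multiple blowing-up solutions to critical elliptic systems in bounded domains, J. Funct. Anal. 281 (2021); arXiv:2004.09191.
\bibitem{Li} Y.Y. Li, Prescribing scalar curvature on $S^n$ and related problems, I, J. Differential Equations 120 (1995), 319--410.
\bibitem{LW} X. Liang, W. Wang, Convexity of Green kernels for inverse spectral powers and nondegeneracy of Robin centers in convex domains, arXiv:2609.29288.
\bibitem{M} E. Mitidieri, A Rellich type identity and applications, Comm. Partial Differential Equations 18 (1993), 125--151.
\bibitem{R} O. Rey, Proof of two conjectures of H. Brezis and L.A. Peletier, Manuscripta Math. 65 (1989), 19--37.
\bibitem{So} Ph. Souplet, The proof of the Lane--Emden conjecture in four space dimensions, Adv. Math. 221 (2009), 1409--1427.
\bibitem{V} R.C.A.M. van der Vorst, Variational identities and applications to differential systems, Arch. Rational Mech. Anal. 116 (1992), 375--398.
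\end{thebibliography}

\end{document}
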